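\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\nsl}[1]{\|#1\|_{\rm sl}}
\newcommand{\nen}[1]{\|#1\|_{\rm en}}
\newcommand{\ncu}[1]{\|#1\|_{\rm cu}}
\newcommand{\Rev}{R_{\rm ev}}
\newcommand{\Rod}{R_{\rm od}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The sharp threshold of torsional instability for high modes\\ of suspension bridges with convexified cables}
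\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crasta, Falocchi and Gazzola modeled the slackening of the hangers of a suspension bridge by convexifying the cables, and observed numerically that this lowers the threshold of torsional instability of high modes. We prove this for the full system of partial differential equations and find the asymptotic threshold. With rigid hangers, the $j$-th longitudinal mode needs an amplitude of order at least $1/j$ to become unstable in a given time. With convexified cables the threshold is of order $1/j^2$, and asymptotically it is exactly the amplitude at which the perturbed mode can slacken the hangers. Moreover, the convexified model has no energy threshold: longitudinal motions of arbitrarily small energy amplify arbitrarily small torsional oscillations exponentially, up to a fixed size, while for the same data and rigid hangers the torsional energy does not even double. The only hypothesis is that one ratio of structural constants is irrational.\par
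\textbf{Keywords:} suspension bridges, torsional instability, slackening, convex envelope, resonance.\par
\textbf{AMS Subject Classification (MSC2020):} 35B35, 35B34, 35L76, 74H55.
\end{abstract}

\section{Introduction}
The deck of a suspension bridge is carried by two cables, through hangers that can pull but cannot push. While the hangers are taut, each cable copies the motion of the edge of the deck below it. Where the edge arches upwards too sharply, the hangers go slack and the cable follows a straight chord. Crasta, Falocchi and Gazzola \cite{CFG} built this observation into a model with two degrees of freedom, the vertical displacement and the rotation of the deck. In their model each cable takes the convex envelope of the shape that rigid hangers would impose on it.

The question behind the model is whether slackening favors the passage from longitudinal to torsional oscillations, the event that destroyed the Tacoma Narrows Bridge (TNB). Slackening has been studied as a source of large oscillations since \cite{MW}. On the other hand, simulations show energy thresholds of torsional instability also when the hangers are rigid \cite{AG,Fa}; see \cite{Gaz} for the background. The computations in \cite{CFG}, made with ten longitudinal and four torsional modes, compare the two situations. For the modes from the 7th to the 10th, the critical energy stays near $2\cdot10^8$J with convexified cables, against at least $7\cdot 10^8$J with rigid hangers. The main conclusion of \cite{CFG}, that slackening lowers the thresholds of high modes, rests on these computations.

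The rigorous results that we know concern simpler systems. Berchio and Gazzola \cite{BG} analyze finite dimensional projections of a fish-bone model. Marchionna and Panizzi \cite{MP1,MP2} prove instability at large energy for two-mode projections with slackening, which is the closest earlier result. For beams and plates with a nonlocal nonlinearity of Kirchhoff type the modes span invariant subspaces, and this reduces the problem to Hill equations \cite{BBFG,FGM}. No such reduction is available for the model of \cite{CFG}, whose nonlinearity couples all modes and is not differentiable. Gazzola and Sperone \cite{GS} computed the amplitudes at which linear modes slacken the hangers, but did not relate them to instability.

In this paper we prove the conclusion of \cite{CFG} in the high-frequency limit, with no truncation of the equations. Let the span be $\pi$ and let $a_*>0$ be the minimum of the second derivative of the cable profile at equilibrium. The $j$-th mode $W\sin jx$ then begins to slacken the hangers at $W\approx a_*/j^2$. Let $W_j$ be the least amplitude for which some perturbation of relative size $\varrho$ has its torsional part amplified by a prescribed factor within time $T$. Theorem \ref{main} states that
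\[
W_j\sim\frac{a_*}{(1+\varrho)\,j^2}\quad\text{with convexified cables},\qquad
W_j\ge \frac{c}{j}\quad\text{with rigid hangers},
\]
where the first relation holds as $j\to\infty$ and then $T\to\infty$. So \emph{high modes become torsionally unstable precisely when slackening becomes possible}, and the two critical energies differ by a factor of order at least $j^2$. Theorem \ref{unstable} shows that the instability is exponential and nonlinear, and that it occurs at arbitrarily small energy.

The reason is a difference of scaling. The nonlinearity of rigid hangers is governed by the slope of the deck, that of convexification by its curvature. A wave of bounded energy and wave number $j$ has slope $O(1/j)$ but curvature $O(1)$. As $j\to\infty$ the rigid model therefore becomes linear, while the convexified model converges to a nonlinear resonant system. We derive this system and prove its instability by a Chetaev function \cite{Ch}. The averaging is in the spirit of nonlinear geometric optics \cite{JMR}. Resonant systems have been used to produce energy transfers in smooth Hamiltonian equations, for instance in \cite{CKSTT,GGMP}, and our use of conserved quantities near a constrained minimizer follows an idea of \cite{GSS}. What is new is the treatment of the convex envelope: monotonicity and the geometry of the slack intervals replace linearization.

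Section \ref{s:conv} collects properties of the convexification and Section \ref{s:model} describes the model. The main results are in Section \ref{s:main} and the resonant system is in Section \ref{s:res}. The proofs occupy Sections \ref{s:pconv}--\ref{s:punst}, and Section \ref{s:concl} discusses the scope of the results. Dots denote time derivatives, primes denote derivatives of functions of one space variable, $\|\cdot\|_p$ is the $L^p$ norm, $\ii=\sqrt{-1}$ and $\T=\R/2\pi\Z$.

\section{The one-dimensional convexification}\label{s:conv}
\subsection{Slack intervals}
Let $f$ be continuous on a compact interval $\mathcal I$. We also allow $\mathcal I=\R$ if $f(\eta)-z\eta$ is bounded for some $z>0$. Let $\phi$ be a primitive of $f$ and $\phi^{**}$ its convex envelope, and set
\[
Pf:=(\phi^{**})',\qquad Rf:=f-Pf,\qquad S(f):=\{\phi>\phi^{**}\}.
\]
We call the components of the open set $S(f)$ \emph{slack intervals}. The following facts are classical; see \cite{BBBB} and \cite[Section 2]{CFG}. The function $Pf$ is continuous and nondecreasing, and it equals $f$ at the interior points of $\mathcal I$ outside $S(f)$. On a slack interval $(a,b)$ it is constant, and
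\begin{equation}\label{slack}
\int_a^b Rf=0,\qquad f(a)\ge Pf|_{(a,b)}\ge f(b),
\end{equation}
with equality at each endpoint interior to $\mathcal I$. Finally, at interior points,
\begin{equation}\label{maxmin}
Pf(x)=\sup_{a<x}\,\inf_{b>x}\frac1{b-a}\int_a^bf .
\end{equation}
Throughout the paper $F(p):=\sqrt{1+p^2}$.

\begin{lemma}\label{l:P}
In (i)--(iii) let $\mathcal I$ be compact.
\begin{enumerate}[(i)]
\item $\|Pf-Pg\|_p\le\|f-g\|_p$ for $p=2,\infty$, and $\|Rf-Rg\|_2\le\|(f-g)\mathbf 1_{S(f)\cup S(g)}\|_2$.
\item If $f\in H^1$, then $Rf\in H^1$ and $(Rf)'=f'\mathbf 1_{S(f)}$ a.e.
\item The functional $f\mapsto\int F(Pf)$ is differentiable for the $L^2$ norm, with gradient $F'(Pf)$.
\item Let $f=f_0+p$ with $f_0'\ge z>0$. Then the slack intervals have length at most $2\|p\|_\infty/z$. If $l>2\|p\|_\infty/z$ and $[x-l,x+l]\subset\mathcal I$, then $Pf(x)$ does not change when $\mathcal I$ is replaced by $[x-l,x+l]$.
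\end{enumerate}
\end{lemma}

\subsection{Quasi-periodic profiles}
Fix $\lambda\in(0,\infty)^{N+1}$ and let $\partial:=\lambda\cdot\nabla_\xi$ on $\T^{N+1}$. For $z>0$, $p\in C^1(\T^{N+1})$ and $\xi\in\T^{N+1}$ we put
\begin{equation}\label{line}
R_z[p](\xi):=(Rf)(0),\qquad\text{where }f(\eta)=z\eta+p(\xi+\lambda\eta),\quad\eta\in\R .
\end{equation}
Then $(Rf)(\eta)=R_z[p](\xi+\lambda\eta)$ for all $\eta$. We write $\av_\xi$ for the mean over the torus.

\begin{lemma}\label{l:torus}
$R_z[p](\xi)$ is continuous in $(z,p,\xi)$, for the uniform norm on $p$. The function $R=R_z[p]$ has zero mean, is Lipschitz along the lines \eqref{line}, and satisfies $|\partial R|\le z+|\partial p|$. If $\tilde R=R_z[\tilde p]$, then
\begin{equation}\label{firm}
\av_\xi (R-\tilde R)^2\le\av_\xi\big[(R-\tilde R)(p-\tilde p)\big].
\end{equation}
The functional $p\mapsto\frac12\av_\xi R_z[p]^2$ is convex and differentiable, with gradient $R_z[p]$.
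\end{lemma}

\section{The energy and the equations of the bridge}\label{s:model}
\subsection{The two models}
We use the energy of \cite{CFG}, with the vertical axis pointing upwards, so that a hanging cable is the graph of a convex function. The deck has length $L$, width $2\ell$, vertical displacement $w(x,t)$ and rotation $\theta(x,t)$. The reference shape of the cables is a parabola $y$ with $y''>0$. If an edge of the deck is displaced by $U$, its cable has shape $(y+U)^{**}$. Its elongation and its energy are
\[
\Gamma(U)=\int_0^L\big[F(P(y'+U'))-F(y')\big]dx,\qquad V(U)=H_0\Gamma(U)+\tfrac12H_1\Gamma(U)^2 .
\]
Here $H_0,H_1>0$ are the constants $H\overline\xi$ and $AE_c/L_c$ of \cite{CFG}. The total energy is
\begin{multline}\label{energy}
\int_0^L\Big(\frac M2w_t^2+\frac{M\ell^2}6\theta_t^2+\frac{EI}2w_{xx}^2+\frac{EJ}2\theta_{xx}^2+\frac{GK}2\theta_x^2+Mgw\Big)dx\\
+V(w+\ell\sin\theta)+V(w-\ell\sin\theta),
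\end{multline}
where $M$ is the mass per unit length, $g>0$ is gravity, and $EI$, $EJ$, $GK$ are the flexural, warping and torsional rigidities. By Lemma \ref{l:P}(iii),
\[
dV(U)\varphi=\int_0^LZ(U)\varphi',\qquad Z(U):=\tau(U)F'(P(y'+U')),\qquad\tau(U):=H_0+H_1\Gamma(U).
\]
Thus the two one-sided derivatives in the differential inclusion of \cite{CFG} agree, and the inclusion is an equation. Choose units such that $L=\pi$ and $M=EI=1$, and put $\vt=\ell\theta$. The equations of motion become
\begin{equation}\label{pde}
\begin{cases}
w_{tt}+w_{xxxx}=(Z_++Z_-)_x-g,\\
\vt_{tt}+\kappa^2\vt_{xxxx}=\nu\vt_{xx}+3\cos(\vt/\ell)\,(Z_+-Z_-)_x,
\end{cases}
\qquad Z_\pm=Z\big(w\pm\ell\sin(\vt/\ell)\big),
\end{equation}
with $w=w_{xx}=\vt=\vt_{xx}=0$ at $x=0,\pi$. Here $\nu=3GK/\ell^2$, and
\[
\kappa:=\sqrt{3J/(I\ell^2)}
\]
is the limiting ratio between torsional and longitudinal frequencies of equal wave number. We call \eqref{pde} the \emph{convexified model}. The \emph{rigid model} is obtained by replacing $P$ with the identity. It is the model of \cite{Fa}, with the tension at rest averaged as in \cite{CFG}.

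\begin{prop}\label{p:wp}
For data in $(H^2\cap H^1_0)^2\times(L^2)^2$, each model has a unique global solution with $w,\vt\in C([0,\infty);H^2\cap H_0^1)\cap C^1([0,\infty);L^2)$, and its energy is conserved. The two models have a common equilibrium $(w_e,0)$ such that $v_e:=y+w_e$ is real analytic on $[0,\pi]$, $v_e''>0$ on $[0,\pi]$, and $\tau_e:=\tau(w_e)>0$.
\end{prop}

We fix this equilibrium and define
\[
z(x):=v_e''(x),\qquad a_*:=\min_{[0,\pi]}z>0,\qquad b(x):=2\tau_eF''(v_e'(x))>0 .
\]
With $b_0$ the mean of $b$, we also put $h:=b_0/2$ and $h_0:=(\nu+3b_0)/(2\kappa)$.

\subsection{Slope, energy and curvature}
Expand $u:=w-w_e=\sum u_k\sin kx$ and $\vt=\sum\vt_k\sin kx$. The state of the bridge is $\zeta=(\zeta^u,\zeta^\vt)$, where
\[
\zeta^u_k=k^2u_k+\ii\dot u_k,\qquad\zeta_k^\vt=k^2\vt_k+\ii\dot\vt_k/\kappa .
\]
With sums running over $k\ge1$ and over both components, we set
\[
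\nsl\zeta^2=\sum k^{-2}|\zeta_k|^2,\qquad\nen\zeta^2=\sum|\zeta_k|^2,\qquad\ncu\zeta=\sum|\zeta_k| .
\]
The \emph{slope norm} is equivalent to the norm of $H_0^1\times H^{-1}$, and the \emph{energy norm} to that of $H^2\times L^2$. The \emph{curvature norm} bounds $|u_{xx}|+|\vt_{xx}|$ pointwise. The energy of the oscillation is $\mathcal E=\mathcal E^u+\mathcal E^\vt$, where
\[
\mathcal E^u=\frac12\int_0^\pi(u_t^2+u_{xx}^2)=\frac\pi4\nen{\zeta^u}^2,\qquad
\mathcal E^\vt=\frac16\int_0^\pi(\vt_t^2+\kappa^2\vt_{xx}^2)=\frac{\pi\kappa^2}{12}\nen{\zeta^\vt}^2 .
\]
If $\mathcal E$ is bounded and $\nsl\zeta\to0$, then $\mathcal E$ differs by $o(1)$ from the excess of \eqref{energy} over its equilibrium value.

Put $\chi=1$ for the longitudinal component and $\chi=\kappa$ for the torsional one. Then \eqref{pde} reads
\begin{equation}\label{zeta}
\dot\zeta_k=-\ii\chi k^2\zeta_k+\mathcal F_k(\zeta),\qquad \mathcal F_k=\frac{\ii}{\chi}\,\mathsf f_k ,
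\end{equation}
where $\mathsf f_k$ are the sine coefficients of $\mathsf f^u=(Z_++Z_-)_x-bz$, respectively of the right hand side $\mathsf f^\vt$ of the second equation in \eqref{pde}. Note that $\mathcal F(0)=0$, and that $\mathcal F^\vt=0$ when $\vt=0$.

Linearizing the torsional equation at the equilibrium gives $\vt_{tt}+\mathcal B\vt=0$, where $\mathcal B$ is the positive operator associated with the form
\[
\int_0^\pi\big(\kappa^2(\varphi'')^2+(\nu+3b)(\varphi')^2\big)+6H_1\Big(\int_0^\pi F'(v_e')\varphi'\Big)^2,\qquad\varphi\in H^2\cap H_0^1 .
\]
We measure the amplification of torsion by
\[
\|\vt(t)\|_*^2:=\|\mathcal B^{1/4}\vt(t)\|_2^2+\|\mathcal B^{-1/4}\vt_t(t)\|_2^2 .
\]
The linearized flow conserves this norm, and by interpolation it is equivalent to $\nsl{\zeta^\vt}$.

\section{Thresholds of torsional instability}\label{s:main}
In \cite{CFG}, following \cite{GaGa}, one longitudinal mode is excited and all the other modes are given data $10^{-3}$ times smaller. Instability is declared if torsion grows tenfold within a given time. We keep this scheme, but we take the worst perturbation of a given relative size.

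\begin{definition}
Let $\Lambda>1$, $T>0$ and $\varrho>0$. An initial state is \textbf{$(\Lambda,T)$-unstable} if $\|\vt(t)\|_*\ge\Lambda\|\vt(0)\|_*>0$ for some $t\in[0,T]$.

Let $\zeta^{j,W}$ be the state $u=W\sin jx$, $u_t=\vt=\vt_t=0$, with $W>0$. A \textbf{$\varrho$-perturbation} of it is a state $\zeta$ such that
\[
\ncu{\zeta-\zeta^{j,W}}\le\varrho\ncu{\zeta^{j,W}},\qquad\nsl{\zeta-\zeta^{j,W}}\le\varrho\nsl{\zeta^{j,W}}.
\]
The \textbf{threshold} $W_j=W_j(\Lambda,T,\varrho)$ is the infimum of the amplitudes $W$ for which some $\varrho$-perturbation of $\zeta^{j,W}$ is $(\Lambda,T)$-unstable in the convexified model. The threshold $W_j^{\rm rig}$ of the rigid model is defined in the same way.
\end{definition}

\begin{teo}\label{main}
Let $\Lambda>1$ and $\varrho>0$.
\begin{enumerate}[(i)]
\item For every $T>0$ there is $c>0$ such that $W_j^{\rm rig}\ge c/j$ for all $j$.
\item If $\kappa$ is irrational, then
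\[
\lim_{T\to\infty}\liminf_{j\to\infty}\,j^2W_j=\lim_{T\to\infty}\limsup_{j\to\infty}\,j^2W_j=\frac{a_*}{1+\varrho}.
\]
\end{enumerate}
\end{teo}

In particular, for $T$ large, $W_j<W_j^{\rm rig}$ for \emph{all} sufficiently high modes, and $W_j/W_j^{\rm rig}=O(1/j)$. The limit in (ii) does not depend on $\Lambda$. It is the amplitude at which the mode and its perturbation together reach the curvature $a_*$.

Theorem \ref{main} follows from two more precise statements. The first holds for all values of the structural constants.

\begin{teo}\label{stable}
Let $\Lambda>1$ and $T>0$.
\begin{enumerate}[(i)]
\item There is $c>0$ such that no state with $\nsl\zeta\le c$ is $(\Lambda,T)$-unstable in the rigid model.
\item For every $a<a_*$ there is $c>0$ such that no state with $\nsl\zeta\le c$ and $\ncu\zeta\le a$ is $(\Lambda,T)$-unstable in the convexified model.
\end{enumerate}
\end{teo}

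\begin{teo}\label{unstable}
Let $\kappa$ be irrational and $a>a_*$. Impose one of the following two requirements on the initial state:
\begin{enumerate}[(A)]
\item its energy $\mathcal E$ is at most a given number $\mathcal E_0>0$;
\item for a given $\varrho>0$, it is a $\varrho$-perturbation of some $\zeta^{j,W}$ with $j^2W\le a/(1+\varrho)$.
\end{enumerate}
Then there are $\gamma,\mathcal E_*>0$ with the following property. For every $\delta\in(0,1)$ and every sufficiently large $j$ there are a time $t_*\le2\gamma^{-1}\log(2/\delta)$ and an initial state which meets the requirement, consists of finitely many modes with wave numbers $\ge j$, satisfies $\ncu{\zeta(0)}\le a$ and $\mathcal E^\vt(0)=\delta^2\mathcal E_*$, and is such that:
\begin{enumerate}[(i)]
\item in the convexified model,
\[
\mathcal E^\vt(t)\ge\tfrac14e^{\gamma t}\mathcal E^\vt(0)\ \text{ on }[0,t_*],\qquad\mathcal E^\vt(t_*)\ge\mathcal E_*,\qquad\|\vt(t_*)\|_*\ge\frac c\delta\|\vt(0)\|_*,
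\]
where $c>0$ depends only on the bridge;
\item in the rigid model, $\mathcal E^\vt(t)\le2\mathcal E^\vt(0)$ on $[0,t_*]$.
\end{enumerate}
\end{teo}

\begin{remark}
Consider all states made of wave numbers $\ge j$, for which $\nsl\zeta\le\nen\zeta/j$. With rigid hangers, $(\Lambda,T)$-instability requires an energy at least $c(\Lambda,T)j^2$, by Theorem \ref{stable}(i). With convexified cables and $\kappa$ irrational, for every $\Lambda$ and $\mathcal E_0$ there is $T$ such that energy $\mathcal E_0$ suffices for all $j$, by Theorem \ref{unstable}(A). Slackening therefore removes the energy threshold altogether. The quantity that does have a threshold is the curvature norm, and its critical value is $a_*$.
\end{remark}

\section{The high-frequency limit}\label{s:res}
In this section $\kappa$ is irrational and $N\ge6$. We excite $N$ longitudinal wave numbers $k_1,\dots,k_N$ and one torsional wave number $k_0$, whose frequency is close to the sum of theirs. We write $\mathbf e_i$ for the coordinate vectors.

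\begin{lemma}\label{l:arith}
There is $\lambda=(\lambda_0,\dots,\lambda_N)$, with $\lambda_N=1$, $\lambda_i>1$ for $i<N$ and $\kappa\lambda_0^2=\sum_{i\ge1}\lambda_i^2$, which has the following properties.
\begin{enumerate}[(i)]
\item Let $\chi\in\{1,\kappa\}$, $\mathbf m\in\Z^{N+1}\setminus\{0\}$ and $\mathbf l\in\Z^N$ satisfy $\chi(\mathbf m\cdot\lambda)^2=\sum_{i\ge1}l_i\lambda_i^2$. Then, for some integer $m\ge1$, either $\chi=1$, $\mathbf m=\pm m\mathbf e_i$, $\mathbf l=m^2\mathbf e_i$ with $i\ge1$, or $\chi=\kappa$, $\mathbf m=\pm m\mathbf e_0$, $\mathbf l=m^2(1,\dots,1)$.
\item For every $\sigma\in\R$ there are vectors $\mathbf k=\mathbf k(j)\in\Z^{N+1}$ with $k_N=j$ such that, as $j\to\infty$ through all integers,
\[
\mathbf k/j\to\lambda,\qquad\kappa k_0^2-\sum_{i\ge1}k_i^2\to\sigma .
\]
\end{enumerate}
\end{lemma}

Fix such a $\lambda$. The harmonic $mk_i$ has frequency close to $m^2$ times that of $k_i$, so all harmonics resonate and must be taken into account. We keep $n$ of them, with estimates uniform in $n$. Let
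\[
A=(A_{im})_{0\le i\le N,\,1\le m\le n}=(A_0,A')\in\mathbb C^{(N+1)n},
\]
with Euclidean norm $\|A\|$. Here $A_i$ is the $i$-th row, $A_0$ is the torsional part and $A'$ is the longitudinal part. For $\xi\in\T^{N+1}$ and $s\in\T^N$ put $s_0:=s_1+\dots+s_N$ and
\[
\psi_{im}=\frac{e^{\ii m^2s_i}\cos m\xi_i}{m\lambda_i},\qquad
p=\sum_{i\ge1}\sum_m\re(\overline{A_{im}}\psi_{im}),\qquad q=\sum_m\re(\overline{A_{0m}}\psi_{0m}).
\]
These are the rescaled longitudinal and torsional slopes. Convexifying in $\xi$ for fixed $(x,s)$, we define
\[
R_\pm=R_{z(x)}[p\pm q],\qquad\Rev=\tfrac12(R_++R_-),\qquad\Rod=\tfrac12(R_+-R_-).
\]
Let $\av$ be the mean over $(x,\xi,s)\in(0,\pi)\times\T^{N+1}\times\T^N$, and let $\langle\varphi\rangle:=\av(b\varphi)$. The energy released by slackening is described by
\[
D(A):=\tfrac14\langle R_+^2+R_-^2\rangle .
\]
By Lemma \ref{l:torus}, $D$ is convex and its gradient is Lipschitz. With $\nabla_{im}=\partial_{\re A_{im}}+\ii\partial_{\im A_{im}}$,
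\begin{equation}\label{grad}
\nabla_{im}D=\langle\Rev\psi_{im}\rangle\quad(i\ge1),\qquad\nabla_{0m}D=\langle\Rod\psi_{0m}\rangle .
\end{equation}
The \emph{resonant system} is
\begin{equation}\label{res}
\dot A_{im}=-\ii(h_i+m^2\sigma_i)A_{im}+\ii\beta_im^2\nabla_{im}D(A),
\end{equation}
where $\sigma_0=\sigma$, $\beta_0=6\lambda_0^2/\kappa$, and $h_i=h$, $\sigma_i=0$, $\beta_i=2\lambda_i^2$ for $i\ge1$.

Let $\mathbf k$ be as in Lemma \ref{l:arith}(ii), and put $s_i(t)=k_i^2t$ for $i\ge1$ and $s_0(t)=\sum_{i\ge1}s_i(t)$. To a solution of \eqref{res} we associate the state $\tilde\zeta(t)$ whose only nonzero entries are
\begin{equation}\label{ansatz}
\tilde\zeta^u_{mk_i}=A_{im}(t)e^{-\ii m^2s_i(t)}\quad(i\ge1),\qquad\tilde\zeta^\vt_{mk_0}=A_{0m}(t)e^{-\ii m^2s_0(t)} .
\end{equation}
By Lemma \ref{l:arith}(i), the wave numbers $mk_i$ are distinct for large $j$.

\begin{prop}\label{p:av}
Let $A$ solve \eqref{res} with $\|A(t)\|\le\rho$ on $[0,T]$. Let $\zeta$ solve the convexified model with $\zeta(0)=\tilde\zeta(0)$. Then
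\[
\limsup_{j\to\infty}\ j\sup_{[0,T]}\nsl{\zeta(t)-\tilde\zeta(t)}\le\frac{C(\rho,T)}n,
\]
where the constant does not depend on $n$.
\end{prop}

\begin{prop}\label{p:inst}
Let $\alpha_1,\dots,\alpha_N>0$ have sum $1$. There are $\eps_0,C>0$ such that, for each $\eps\in(0,\eps_0)$, there are $\sigma\in\R$ and $\omega>0$ with the following property. Put $a_i=\alpha_i(a_*+\eps)$. For every $n$ there is $A'$ with
\begin{equation}\label{ground}
\|A_i\|=a_i,\qquad A_{i1}>0,\qquad |A_{i1}-a_i|+\sum_{m\ge2}|A_{im}|\le C\eps^2\qquad(i\ge1),
\end{equation}
such that the following holds for every $\delta\in(0,1)$. The solution of \eqref{res} starting from $A'$ and $A_0=(e^{\ii\pi/4}\delta\eps/16,0,\dots,0)$ reaches $|A_{01}(t_*)|=\eps/8$ at a time $t_*\le2\omega^{-1}\log(2/\delta)$, and
\[
|A_{01}(t)|\ge e^{\omega t/2}|A_{01}(0)|\qquad\text{on }[0,t_*].
\]
Moreover $\|A(t)\|\le C$ for all $t$.
\end{prop}

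\section{Proofs of the results on the convexification and on the model}\label{s:pconv}
\begin{proof}[Proof of Lemma \ref{l:P}]
The function $\Delta=\phi-\phi^{**}$ is nonnegative, vanishes at the ends of $\mathcal I$, and has derivative $Rf$. Hence, for continuous nondecreasing $\varphi$,
\begin{equation}\label{orth}
\int (Rf)\varphi=-\int\Delta\,d\varphi\le0,
\end{equation}
with equality if $\varphi$ is constant on the slack intervals. It follows that $\int(Rf-Rg)(Pf-Pg)\ge0$. This gives the $L^2$ bound for $P$, and also $\|Rf-Rg\|_2^2\le\int(Rf-Rg)(f-g)$. Since $Rf-Rg$ vanishes a.e.\ outside $S(f)\cup S(g)$, the bound for $R$ follows. The $L^\infty$ bound follows from \eqref{maxmin}.

For (ii), note that $Rf$ vanishes outside $S(f)$ and equals $f$ minus a constant on each slack interval, with value zero at interior endpoints.

For (iii), the convexity of $F$ and \eqref{orth} with $\varphi=F'(Pf)$ give
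\[
\int\big[F(Pg)-F(Pf)\big]\ge\int F'(Pf)(g-f-Rg+Rf)\ge\int F'(Pf)(g-f).
\]
Exchanging $f$ and $g$ and using (i), we see that the two extreme terms differ by at most $\|f-g\|_2^2$.

For (iv), the inequality $f(a)\ge f(b)$ gives $z(b-a)\le2\|p\|_\infty$. Thus the tangent to $\phi^{**}$ at $x$ touches $\phi$ either at $x$ or at two points of $[x-l,x+l]$ on opposite sides of $x$. It is therefore also the tangent at $x$ to the envelope of the restriction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:torus}]
Continuity follows from Lemma \ref{l:P}(iv) and (i), and the bound on $\partial R$ from (ii). Let $\Delta(\xi)=(\phi-\phi^{**})(0)$, where $\phi$ is a primitive of the function in \eqref{line}. Then $\Delta\ge0$ is bounded and $\partial\Delta=R$, so $R$ has zero mean. Monotonicity of the convexified slope gives $z+\partial(\tilde p-\tilde R)\ge0$, while $z+\partial(p-R)=0$ where $\Delta>0$. Integrating by parts,
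\[
\av_\xi\big[R\,\big((\tilde p-\tilde R)-(p-R)\big)\big]=-\av_\xi\big[\Delta\,(z+\partial(\tilde p-\tilde R))\big]\le0 .
\]
Adding the symmetric inequality gives \eqref{firm}, so $R$ is a $1$-Lipschitz function of $p$ in $L^2$. The same inequality gives
\[
\tfrac12\av_\xi\tilde R^2-\tfrac12\av_\xi R^2\ge\av_\xi[R(\tilde R-R)]\ge\av_\xi[R(\tilde p-p)],
\]
which proves the last statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wp}]
As in \cite{Fa}, we compare solutions in a norm weaker than the energy norm. By Lemma \ref{l:P}(i), $Z$ is Lipschitz from bounded sets of $H^1$ to $L^2$. Functions of $H^1$ are multipliers on $H^{-1}$, and $\vt\mapsto\sin(\vt/\ell),\cos(\vt/\ell)$ are Lipschitz on bounded sets of $H^1$. Hence, in both models,
\begin{equation}\label{lip}
\text{the right hand side of \eqref{pde} is Lipschitz from bounded sets of $(H^1)^2$ to $(H^{-1})^2$.}
\end{equation}
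By Lemma \ref{l:P}(ii), it also maps bounded sets of $(H^2)^2$ to bounded sets of $(L^2)^2$. For short times, Duhamel's formula is then a contraction on a ball of $L^\infty(0,T;H^2\times L^2)$ with the metric of $C([0,T];H_0^1\times H^{-1})$, which is a complete space. The forcing is bounded in $L^2$, so the solution has the stated continuity. Uniqueness follows from \eqref{lip}.

The gradient $-Z(U)_x$ of $V$ is bounded and weakly continuous in $L^2$ on bounded sets of $H^2$, for the $H^1$ topology on $U$. The mean value theorem therefore gives $\frac d{dt}V(U)=-\int Z(U)_xU_t$ for $U\in C(H^2\cap H^1_0)\cap C^1(L^2)$. Together with the linear energy identity, this proves the conservation of \eqref{energy}. Since $V$ is bounded below, the energy controls the $H^2\times L^2$ norm, and solutions are global.

Let $w_e$ minimize $\int(\frac12(w'')^2+gw)+2V(w)$ over $H^2\cap H_0^1$ in the convexified model. Then $z=v_e''\in H^2$ satisfies
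\[
z''=2\tau_eF''(Pv_e')\,(Pv_e')'-g,\qquad z(0)=z(\pi)=y''>0 .
\]
Suppose that $\tau_e\le0$. Then $z$ is concave, so $z\ge y''$. Hence $v_e$ is convex, $w_e\le0$, and
\[
\Gamma(w_e)\ge\int F'(y')w_e'=-\int F''(y')y''w_e\ge0 .
\]
This gives $\tau_e\ge H_0$, a contradiction. So $\tau_e>0$.

On $\{z<0\}$ we have $(Pv_e')'=0$ a.e., by Lemma \ref{l:P}(ii) and the monotonicity of $Pv_e'$. There $z$ is concave with zero boundary values, so this set is empty. Thus $Pv_e'=v_e'$, and $w_e$ is also an equilibrium of the rigid model. The function $v_e$ solves the analytic equation $v_e''''=2\tau_eF''(v_e')v_e''-g$. At a zero of $z$ we would have $z''=-g<0$ at a minimum point, so $z>0$.
\end{proof}

\section{Proofs of the stability results}\label{s:pst}
Fix $T$ and let $\varsigma:=\nsl{\zeta(0)}$. By \eqref{lip}, $\mathcal F$ is Lipschitz on the unit ball of the slope norm. Also $\nsl{\mathcal F^\vt(\zeta)}\le C\nsl{\zeta^\vt}$ there, because $\mathcal F^\vt$ vanishes with $\vt$. For small $\varsigma$, Gronwall's lemma gives
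\begin{equation}\label{gron}
\nsl{\zeta(t)}\le C\varsigma,\qquad\nsl{\zeta^\vt(t)}\le C\nsl{\zeta^\vt(0)}\qquad(0\le t\le T).
\end{equation}
We write $f_\pm=v_e'+u_x\pm\cos(\vt/\ell)\vt_x$. In the convexified model $S_t:=S(f_+(\cdot,t))\cup S(f_-(\cdot,t))$, and in the rigid model $S_t:=\emptyset$.

\begin{lemma}\label{l:lin}
Let $\zeta_k^0(t)=e^{-\ii(\chi k^2+h_\chi)t}\zeta_k(0)$, where $h_\chi=h$ for the longitudinal component and $h_\chi=h_0$ for the torsional one. Consider either the rigid model with $\nen{\zeta(0)}\le a$, or the convexified model with $\ncu{\zeta(0)}\le a<a_*$. Then, as $\varsigma\to0$ with $a$ fixed,
\[
\sup_{[0,T]}\big(\nen{\zeta(t)-\zeta^0(t)}+|S_t|\big)\to0 ,
\]
uniformly with respect to the data.
\end{lemma}
\begin{proof}
Conservation of energy bounds $\nen{\zeta(t)}$. By \eqref{gron} and interpolation, $\|u_x\|_\infty+\|\vt_x\|_\infty=o(1)$. Let $d(t)=\nen{\zeta-\zeta^0}$, and let $u^0,\vt^0$ be the displacements corresponding to $\zeta^0$. Then
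\[
f_\pm'=z+u^0_{xx}\pm\vt^0_{xx}+E_\pm,\qquad\|E_\pm\|_2\le Cd+o(1).
\]
In the convexified case, $z+u^0_{xx}\pm\vt^0_{xx}$ lies between $a_*-a$ and $\max z+a$. By \eqref{slack}, $\int_{S(f_\pm)}f_\pm'\le0$. Hence $(a_*-a)|S(f_\pm)|\le|S(f_\pm)|^{1/2}\|E_\pm\|_2$, and so
\begin{equation}\label{small}
|S_t|^{1/2}+\|(Pf_\pm)'-f_\pm'\|_2\le Cd+o(1).
\end{equation}
By Lemma \ref{l:P}(i), $Pf_\pm\to v_e'$ uniformly. In both models we thus obtain
\[
\mathsf f^u=bu^0_{xx},\qquad\mathsf f^\vt=(\nu+3b)\vt^0_{xx},
\]
up to errors of size $Cd+o(1)$ in $L^2$. For the longitudinal component, \eqref{zeta} now gives
\[
\frac d{dt}\big[e^{\ii k^2t}(\zeta_k-\zeta^0_k)\big]=\ii e^{\ii k^2t}\Big[\big((b-b_0)u^0_{xx}\big)_k-h\overline{\zeta_k^0}\Big]+\text{errors},
\]
and the torsional component is analogous.

We claim that the time integral of the explicit term is $o(1)$ in $\ell^2$. Approximating $b-b_0$ uniformly, we may replace it by a finite combination of functions $\cos rx$ with $r\ge1$. The explicit term is then a finite sum of sequences of the following form: the entry of index $|k\pm r|$, with $r\ge0$, is $\zeta_k(0)$ or its conjugate times a constant times $e^{\ii\Omega t}$. The frequency is
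\[
\Omega=\chi(k\pm r)^2+(\chi k^2+h_\chi)\qquad\text{or, only if $r\ge1$,}\qquad\Omega=\chi(k\pm r)^2-(\chi k^2+h_\chi).
\]
In each case $|\Omega|\ge\chi k$ for large $k$. Integration in time gains a factor $C/k$, so the integral is $O(\varsigma)$. This proves the claim. Hence $d(t)\le o(1)+C\int_0^td$, and we conclude by Gronwall's lemma and \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
We use the inequality $\|\sum c_ke^{\ii(kx+k^2t)}\|_{L^4(\T^2)}\le C\|c\|_{\ell^2}$ of Zygmund and Bourgain \cite{Bo}. It holds because $(k+k',k^2+k'^2)$ determines $\{k,k'\}$. Let $Q=(0,\pi)\times(0,T)$. Duhamel's formula, Minkowski's inequality and \eqref{gron} give
\begin{equation}\label{L4}
\|u_x\|_{L^4(Q)}+\|\vt_x\|_{L^4(Q)}\le C\varsigma,\qquad\|\vt_x\|_{L^4(Q)}\le C\|\vt(0)\|_* .
\end{equation}
Let $\tau_\pm$ be the tensions of the two cables, and write
\[
Z_+-Z_-=\tau_+\big[F'(Pf_+)-F'(Pf_-)\big]+(\tau_+-\tau_-)F'(Pf_-).
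\]
We have $\tau_+=\tau_e+O(\varsigma)$ and $\|F'(Pf_-)-F'(v_e')\|_2\le C\varsigma$. Integrating the gradient of Lemma \ref{l:P}(iii) from $f_-$ to $f_+$,
\[
\tau_+-\tau_-=2H_1\int_0^\pi F'(v_e')\vt_x+O(\varsigma\|\vt_x\|_2).
\]
Since $F'''$ is bounded,
\[
|F'(f_+)-F'(f_-)-2F''(v_e')\vt_x|\le C(\varsigma+|u_x|+|\vt_x|)|\vt_x| .
\]
The difference between $F'(Pf_+)-F'(Pf_-)$ and $F'(f_+)-F'(f_-)$ vanishes outside $S_t$ and is bounded by $2|f_+-f_-|+|Rf_+-Rf_-|$. By Lemma \ref{l:P}(i), its $L^2$ norm is at most $C\|\vt_x\mathbf 1_{S_t}\|_2$. Finally $\|\cos(\vt/\ell)-1\|_{H^1}\le C\varsigma$. Altogether
\[
\|\vt_{tt}+\mathcal B\vt\|_{H^{-1}}\le C\big\|(\varsigma+|u_x|+|\vt_x|+\mathbf 1_{S_t})\,\vt_x\big\|_2 .
\]
The linearized flow conserves $\|\cdot\|_*$. So Duhamel's formula, H\"older's inequality and \eqref{L4} yield
\[
\|\vt(t)\|_*\le\Big(1+C\varsigma+C\sup_{[0,T]}|S_t|^{1/4}\Big)\|\vt(0)\|_*\qquad(0\le t\le T).
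\]
This proves (i). Together with Lemma \ref{l:lin} it proves (ii).
\end{proof}

\section{Proofs of the instability results}\label{s:punst}
\subsection{The choice of the wave numbers}
\begin{proof}[Proof of Lemma \ref{l:arith}]
(i) Regard $\lambda_0=(\kappa^{-1}\sum_{i\ge1}\lambda_i^2)^{1/2}$ as a function on $(0,\infty)^N$. Each relation in (i) is analytic and homogeneous there, so it holds either identically or on a null cone. Suppose that it holds identically. Since $\lambda_0$ is not a rational function, $m_0m_i=0$ for all $i\ge1$. What remains is a polynomial identity, which forces $m_im_{i'}=0$ for $i\ne i'$. So $\mathbf m=\pm m\mathbf e_i$. If $i\ge1$ we get $\mathbf l=\chi m^2\mathbf e_i$, and if $i=0$ we get $\mathbf l=(\chi m^2/\kappa)(1,\dots,1)$. As $\kappa$ is irrational, these are the two listed cases. It suffices to choose $\lambda$ outside countably many null cones, in the open cone where $\lambda_i>\lambda_N$ for $i<N$, and to normalize it.

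(ii) By Weyl's theorem \cite{We}, $\kappa k^2$ is equidistributed modulo $1$. So we can choose $k_0=\lambda_0j+o(j)$ and an integer $n_j$ with $\kappa k_0^2-n_j\to\sigma$. Put $k_i=\lfloor\lambda_ij\rfloor$ for $6\le i\le N$, and $n_j'=n_j-\sum_{i\ge6}k_i^2$. Then $n_j'/j^2\to\lambda_1^2+\dots+\lambda_5^2$. The points of $\Z^5$ on the sphere of radius $\sqrt{n'}$ become equidistributed on it as the integer $n'$ tends to infinity \cite{Po}. Hence $n_j'=k_1^2+\dots+k_5^2$ with $k_i/j\to\lambda_i$.
\end{proof}

\subsection{Convergence to the resonant system}
\begin{proof}[Proof of Proposition \ref{p:av}]
We show that $\tilde\zeta$ almost solves \eqref{zeta}. Here $n$ is fixed, $j\to\infty$, and all limits are uniform in $t\in[0,T]$.

\emph{Step 1: the force.} Functions of $(x,\xi,s)$ are evaluated at $(x,\mathbf kx,s(t))$, with $A=A(t)$. For the state $\tilde\zeta$ the displacements are $O(j^{-2})$, and
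\[
f_\pm=v_e'+j^{-1}(p\pm q+o(1))
\]
uniformly in $x$. By Lemma \ref{l:P}(i), $j(Pf_\pm-v_e')$ is bounded. For $x$ in a compact subset of $(0,\pi)$ and bounded $\eta$,
\[
j\big(f_\pm(x+\eta/j)-v_e'(x)\big)=z(x)\eta+(p\pm q)(\mathbf kx+\lambda\eta,s(t))+o(1).
\]
By Lemma \ref{l:P}(iv) and (i), it follows that $j(Pf_\pm-v_e')-(p\pm q-R_\pm)\to0$ locally uniformly in $(0,\pi)$, hence in $L^2$.

Next, $Pf_\pm-v_e'$ is the derivative of the displacement of the cable. This displacement vanishes at $0$ and $\pi$. It is $O(j^{-2})$, because convexification is a contraction in the uniform norm. An integration by parts gives
\[
\tau_\pm-\tau_e=H_1\int_0^\pi F'(v_e')(Pf_\pm-v_e')+O(j^{-2})=O(j^{-2}).
\]
Therefore $j(Z_\pm-Z(w_e))-\frac b2(p\pm q-R_\pm)\to0$ in $L^2$. Set
\[
\Phi^u=b(p-\Rev),\qquad\Phi^\vt=\kappa^{-1}\big(\nu q+3b(q-\Rod)\big).
\]
By Lemma \ref{l:torus}, these are continuous functions of $(x,\xi,s,t)$ with zero mean in $\xi$. For either of them, let $\phi_k(t)$ be the cosine coefficients of $x\mapsto\Phi(x,\mathbf kx,s(t),t)$. We have shown that
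\begin{equation}\label{force}
\frac jk\,\mathcal F_k(\tilde\zeta)=-\ii\phi_k(t)+o(1)\qquad\text{in }\ell^2 .
\end{equation}

\emph{Step 2: averaging.} Let $\Phi(x,\xi,s,t)$ be any continuous function with zero mean in $\xi$, and put
\[
\Phi_{im}(t)=2\av\big(\Phi\,e^{\ii m^2s_i}\cos m\xi_i\big).
\]
If $\chi=1$ let $i$ range over $1,\dots,N$, and if $\chi=\kappa$ let $i=0$. Consider the sequence $\int_0^te^{\ii\chi k^2t'}\phi_k(t')dt'$, $k\ge1$. Subtract $\int_0^te^{\ii m^2\sigma_it'}\Phi_{im}(t')dt'$ from its entries of index $k=mk_i$, $m\le n$, and call the result $\Theta(t)$. We claim that
\begin{equation}\label{claim}
\limsup_{j\to\infty}\sup_t\|\Theta(t)\|_{\ell^2}\le T\sup_t\Big(\sum_i\sum_{m>n}|\Phi_{im}(t)|^2\Big)^{1/2}.
\end{equation}
By Bessel's inequality, both sides are continuous in $\Phi$ for the uniform norm. We may therefore assume that $\Phi$ is a finite sum of terms
\[
\varphi(t)\cos(rx)\,e^{\ii(\mathbf m\cdot\xi-\mathbf l\cdot s)},\qquad\varphi\in C^1,\quad r\ge0,\quad\mathbf m\ne0 .
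\]
Only finitely many $\Phi_{im}$ are then nonzero. It is enough to prove, for a single term, that $\Theta\to0$ when the subtraction is made for all $m$.

Write $k=|\mathbf m\cdot\mathbf k|+d$. Since $|\phi_k|\le C/(1+|d|)$, which is square summable in $d$, we may fix $d$. The time integral oscillates with frequency $\Omega=\chi k^2-\sum l_ik_i^2$, and it tends to zero if $|\Omega|\to\infty$. Now $\Omega/j^2\to\chi(\mathbf m\cdot\lambda)^2-\sum l_i\lambda_i^2$. This limit is nonzero outside the two cases of Lemma \ref{l:arith}(i), and outside those cases nothing is subtracted. In those two cases
\[
\Omega=\chi(2mk_id+d^2)+m^2\sigma_i+o(1),
\]
so only $d=0$ survives. For $d=0$, the integral $\frac2\pi\int_0^\pi\cos(rx)e^{\pm\ii mk_ix}\cos(mk_ix)\,dx$ tends to $1$ if $r=0$ and to $0$ otherwise. This gives exactly the subtracted term, and \eqref{claim} follows.

\emph{Step 3: conclusion.} Take $\Phi=\Phi^u$ for $i\ge1$ and $\Phi=\Phi^\vt$ for $i=0$. By \eqref{grad} and the definitions of $h_i$ and $\beta_i$, system \eqref{res} is the same as
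\[
\frac1{m\lambda_i}\frac d{dt}\big(e^{\ii m^2\sigma_it}A_{im}\big)=-\ii e^{\ii m^2\sigma_it}\Phi_{im}\qquad(m\le n).
\]
For $m>n$, only $R_\pm$ contribute to $\Phi_{im}$. Integrate by parts with $\partial$, and use Bessel's inequality and $|\partial R_\pm|\le z+|\partial(p\pm q)|$. This bounds the right hand side of \eqref{claim} by $CT(1+\rho)/n$. Moreover, for $k=mk_i$ we have
\[
\frac jk\,e^{\ii\chi k^2t}\tilde\zeta_k=\frac{e^{\ii m^2\sigma_it}A_{im}}{m\lambda_i}+o(1).
\]
By \eqref{force} and \eqref{claim}, $\tilde\zeta$ satisfies Duhamel's formula for \eqref{zeta} with an error of slope norm at most $j^{-1}(CT(1+\rho)/n+o(1))$. For large $j$, both $\zeta$ and $\tilde\zeta$ stay in the unit ball of that norm, by \eqref{gron}. On this ball $\mathcal F$ has a Lipschitz constant depending only on the bridge, and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{The slack set near the threshold}
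In this subsection and the next, $c$ and $C$ depend only on the bridge, on $\lambda$ and on the weights $\alpha_i$. They do not depend on $\eps$, $n$ or $\delta$, and $\eps$ is small. Since $z$ is analytic on $[0,\pi]$, there is $r_*\ge0$ such that
\[
c\eps^{r_*}\le|\{z\le a_*+\eps\}|\le C\eps^{r_*}.
\]
We put
\[
\mu:=\eps^{N+1+r_*}\le\eps^2 .
\]
A superscript $\sharp$ denotes the part with $m\ge2$ of $A$, $A_0$, $p$ or $q$. We say that $A$ is \emph{admissible} if
\[
A_{i1}>0\ \ (i\ge1),\qquad\sum_{i\ge1}|A_{i1}-a_i|+|A_{01}|\le\frac\eps4,\qquad\|A^\sharp\|^2\le\eps^{3/2}\mu .
\]

\begin{lemma}\label{l:geo}
There is $c_1>0$ such that every admissible $A$, with $A_{01}=X+\ii Y$, satisfies:
\begin{enumerate}[(i)]
\item $D(A)\le C\eps^2\mu$, and $|\nabla_{i1}D(A)|\le C\eps\mu$ for $i\ge1$;
\item $D(A)-D(0,A')\le C\mu|A_{01}|^2$ if $A_0^\sharp=0$;
\item $\re\big(A_{01}\nabla_{01}D(A)\big)\ge c_1\mu X^2-C\eps\big(\mu Y^2+\|A_0^\sharp\|^2\big)$.
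\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_\pm(\eta)=z(x)\eta+(p\pm q)(\xi+\lambda\eta,s)$. Then
\begin{equation}\label{fprime}
f_\pm'=\Psi-\eps_\pm+\partial(p^\sharp\pm q^\sharp),\qquad\Psi:=z-a_*+\sum_{i\ge1}a_i(1-\cos s_i\sin\xi_i),
\end{equation}
where $\eps_\pm$ are functions with values in $[\frac34\eps,\frac54\eps]$. We have
\begin{equation}\label{Psi}
\Psi\ge z-a_*+\frac12\sum_{i\ge1}a_i(\sin^2s_i+\cos^2\xi_i)\ge0 .
\end{equation}
Put $\Xi=|\partial p^\sharp|+|\partial q^\sharp|$. On any interval $\mathcal J$ of a line, Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{Xi}
\int_{\mathcal J}\Xi^2\le C(1+|\mathcal J|)\|A^\sharp\|^2,\qquad\|p^\sharp\|_\infty+\|q^\sharp\|_\infty\le C\|A^\sharp\|\le C\eps^{7/4}.
\end{equation}

\emph{Step 1: size and location of the slack set.} Let $\mathcal J$ be a bounded interval which is a union of slack intervals of $f_+$ and $f_-$. The integral of $f_\pm'$ over each slack interval of $f_\pm$ vanishes. So \eqref{fprime}, \eqref{Psi} and \eqref{Xi} give
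\[
c\min\{1,|\mathcal J|^2\}\le\frac1{|\mathcal J|}\int_{\mathcal J}\Psi\le\frac2{|\mathcal J|}\int_{\mathcal J}\Big(\frac54\eps+\Xi\Big)\le3\eps+C\|A^\sharp\|\big(1+|\mathcal J|^{-1/2}\big).
\]
This excludes $|\mathcal J|\ge1$. Hence every component $\mathcal J$ of $S(f_+)\cup S(f_-)$ has length at most $1$ and obeys this estimate. There are two possibilities.
\begin{itemize}
\item The last term is at least $\eps$. Then $|\mathcal J|\le C\|A^\sharp\|^2/\eps^2$, so $|\mathcal J|^2\le C\mu^2/\eps\le C\eps\mu$.
\item The mean of $\Psi$ on $\mathcal J$ is at most $4\eps$. Then $|\mathcal J|^2\le C\eps$. By \eqref{Psi}, the quantities $z-a_*$, $\sin^2s_i$ and $\cos^2\xi_i$, for $i\ge1$, are at most $C\eps$ on $\mathcal J$. Hence also $\sin^2s_0\le C\eps$. These conditions define a set of points $(x,\xi,s)$ of measure at most $C\eps^{N+r_*}$.
\end{itemize}
Let $\mathsf L(x,\xi,s)$ be the length of the component containing $\eta=0$, with $\mathsf L=0$ if there is none. We have proved that
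\begin{equation}\label{L}
\mathsf L^2\le C\eps,\qquad\langle\mathsf L^2\rangle\le C\mu,\qquad\langle\mathsf L^2\sin^2s_0\rangle\le C\eps\mu .
\end{equation}

\emph{Step 2: upper bounds.} The mean over the torus is invariant under translations, and the components have bounded length. So an inequality between integrals of bounded functions that holds on every component passes to the means over the slack set: integrate over $|\eta|\le\eta_0$, average in $\xi$, divide by $2\eta_0$ and let $\eta_0\to\infty$.

Each $\mathsf R\in\{\Rev,\Rod\}$ vanishes outside the components and has zero integral on each of them. By Poincar\'e's inequality, for smooth $\psi$ and all $\upsilon>0$,
\[
\Big|\int_{\mathcal J}\mathsf R\psi\Big|\le\frac12\int_{\mathcal J}\big(\upsilon\mathsf R^2+\upsilon^{-1}\mathsf L^2|\partial\psi|^2\big).
\]
Averaging and optimizing in $\upsilon$, we get
\begin{equation}\label{poinc}
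|\langle\mathsf R\psi\rangle|^2\le\langle\mathsf R^2\rangle\,\langle\mathsf L^2|\partial\psi|^2\rangle .
\end{equation}

On a slack interval $\mathcal J$ of $f_\pm$, the function $R_\pm$ vanishes at both ends and has derivative $f_\pm'\ge-2\eps-\Xi$. Hence $|R_\pm|\le\int_{\mathcal J}(2\eps+\Xi)$ on $\mathcal J$, and
\[
\langle R_\pm^2\rangle\le\langle\mathsf L^2(2\eps+\Xi)^2\rangle\le C\eps^2\mu+C\eps\|A^\sharp\|^2\le C\eps^2\mu .
\]
With \eqref{grad}, \eqref{L} and \eqref{poinc}, this proves (i).

By \eqref{firm},
\begin{equation}\label{mono}
\langle\Rod^2\rangle\le\langle\Rod\,q\rangle .
\end{equation}
Combined with \eqref{poinc}, this gives $\langle\Rod\,q\rangle\le\langle\mathsf L^2(\partial q)^2\rangle$. By convexity, $D(A)-D(0,A')\le\langle\Rod\,q\rangle$. If $A_0^\sharp=0$ then $|\partial q|\le|A_{01}|$, and (ii) follows from \eqref{L}.

\emph{Step 3: a lower bound.} Let $l=c_0\sqrt\eps$, and let $\mathcal O$ be the set of points $(x,\xi,s)$ where
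\[
z-a_*\le l^2,\qquad|\xi_0-\pi/2|\le\tfrac12,\qquad|s_i|\le l,\quad|\xi_i-\pi/2|\le l\quad(i\ge1).
\]
Fix $c_0$ so small that $\Psi\le\eps/4$ for $|\eta|\le2l$ on the line through any point of $\mathcal O$. The measure of $\mathcal O$ is at least $c\eps^{N+r_*}$. Let $\phi_\pm$ be primitives of $f_\pm$ on such a line. For $|\eta|\le l$, \eqref{fprime} and \eqref{Xi} give
\[
\phi_\pm(\eta+l)+\phi_\pm(\eta-l)-2\phi_\pm(\eta)=\int_0^l\big[f_\pm(\eta+t)-f_\pm(\eta-t)\big]dt\le-\frac{\eps l^2}2+Cl\eps^{7/4}<0 .
\]
So $[-l,l]$ lies in a slack interval of $f_+$ and in one of $f_-$. Consequently $\Rod-q$ is constant on $[-l,l]$. There
\[
\partial(q-q^\sharp)=-(X\cos s_0+Y\sin s_0)\sin(\xi_0+\lambda_0\eta),
\]
and the last factor is at least $\frac12$. Applying Poincar\'e's inequality to $q^\sharp$, we obtain
\[
\frac1{2l}\int_{-l}^l\Rod^2\ge cl^2(X\cos s_0+Y\sin s_0)^2-Cl^2\,\frac1{2l}\int_{-l}^l(\partial q^\sharp)^2 .
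\]
We integrate over $\mathcal O$, on which $|s_0|\le Nl$, and use the invariance under translations in $\xi$. This gives
\begin{equation}\label{lower}
\langle\Rod^2\rangle\ge c\mu X^2-C\eps\mu Y^2-C\eps\|A_0^\sharp\|^2 .
\end{equation}

Finally, \eqref{grad} gives
\[
\re(A_{01}\nabla_{01}D)=\langle\Rod\,(X\re\psi_{01}-Y\im\psi_{01})\rangle=\langle\Rod\,(q-\psi)\rangle,\qquad\psi:=2Y\im\psi_{01}+q^\sharp .
\]
By \eqref{mono} and \eqref{poinc}, this is at least $\frac12\langle\Rod^2\rangle-\frac12\langle\mathsf L^2(\partial\psi)^2\rangle$. Since $|\partial\im\psi_{01}|\le|\sin s_0|$, \eqref{L} gives $\langle\mathsf L^2(\partial\psi)^2\rangle\le C\eps(\mu Y^2+\|A_0^\sharp\|^2)$. Now (iii) follows from \eqref{lower}.
\end{proof}

\subsection{Instability of the resonant system}
\begin{proof}[Proof of Proposition \ref{p:inst}]
We choose
\[
\omega:=\tfrac12\beta_0c_1\mu,\qquad\sigma:=\omega+Nh-h_0 .
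\]

\emph{Step 1: conserved quantities.} Translating $s$ shows that $D$ is invariant under the rotations
\begin{equation}\label{rot}
A_{im}\mapsto e^{\ii m^2\varphi_i}A_{im},\qquad\varphi_1,\dots,\varphi_N\in\R,\quad\varphi_0=\varphi_1+\dots+\varphi_N .
\end{equation}
It follows that \eqref{res} conserves
\[
Q_i=\frac{\|A_i\|^2}{2\beta_i}+\frac{\|A_0\|^2}{2\beta_0}\qquad(i\ge1),
\]
which will give the bound $\|A(t)\|\le C$. It also conserves the Hamiltonian
\[
\mathcal H=\sum_{i,m}\frac{h_i+m^2\sigma_i}{2\beta_im^2}|A_{im}|^2-D .
\]
Hence it conserves
\begin{equation}\label{K}
\mathcal K(A):=h\sum_{i\ge1}Q_i-\mathcal H=\sum_{i\ge0}\sum_m\frac{h_i}{2\beta_i}\Big(1-\frac1{m^2}\Big)|A_{im}|^2-\frac\omega{2\beta_0}\|A_0\|^2+D(A).
\end{equation}
The functional $D$ is convex and even in $A_0$, so $D(A)\ge D(0,A')\ge0$. Therefore
\begin{equation}\label{coerc}
\mathcal K(A)\ge c\|A^\sharp\|^2-C\mu|A_{01}|^2,\qquad\mathcal K(A)\ge\mathcal K(0,A')+c\|A_0^\sharp\|^2-C\mu|A_{01}|^2 .
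\end{equation}

\emph{Step 2: the longitudinal data.} Let $A'$ minimize $\mathcal K(0,\cdot)$ under the constraints $\|A_i\|=a_i$, $i\ge1$, and let $\mathcal K_*$ be the minimum. By \eqref{rot} we may assume that $A_{i1}\ge0$. The competitor with $A_{i1}=a_i$ and no other entries is admissible, so $\mathcal K_*\le C\eps^2\mu$ by Lemma \ref{l:geo}(i). By \eqref{coerc},
\[
\|A^\sharp\|^2+\sum_{i\ge1}|A_{i1}-a_i|\le C\eps^2\mu ,
\]
and the minimizer is admissible. Its Euler--Lagrange equations are
\[
\Big(\frac h{\beta_i}\Big(1-\frac1{m^2}\Big)-\Upsilon_i\Big)A_{im}+\nabla_{im}D=0,
\]
with real multipliers $\Upsilon_i$. Taking $m=1$ gives $|\Upsilon_i|\le C\eps\mu$. Thus $|A_{im}|\le C|\nabla_{im}D|$ for $m\ge2$. The function $\psi_{im}$ carries a factor $1/m$, so \eqref{grad} and the inequalities of Cauchy--Schwarz and Bessel give
\[
\sum_{m\ge2}|A_{im}|\le C\langle\Rev^2\rangle^{1/2}\le C\eps\sqrt\mu\le C\eps^2 .
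\]
This proves \eqref{ground}.

\emph{Step 3: the solution stays admissible.} Put $B_0=\delta\eps/16$. Let $A(t)$ be the solution in the statement, and let $t_*\le\infty$ be the first time at which $|A_{01}|=\eps/8$. The initial state is admissible, so Lemma \ref{l:geo}(ii) gives
\begin{equation}\label{K0}
\mathcal K(A(t))=\mathcal K(A(0))\le\mathcal K_*+C\mu B_0^2\le C\eps^2\mu .
\end{equation}
For $t\le t_*$, \eqref{coerc} yields $\|A^\sharp\|^2\le C\eps^2\mu$. The conservation of $Q_i$ gives
\begin{equation}\label{Qi}
\big|\|A_i\|^2-a_i^2\big|\le C(\|A_0\|^2+B_0^2)\le C\eps^2\qquad(i\ge1).
\end{equation}
Thus $\big||A_{i1}|-a_i\big|\le C\eps^2$. Write $A_{i1}=|A_{i1}|e^{-\ii\varphi_i(t)}$ with $\varphi_i(0)=0$, and let $\hat A(t)$ be the image of $A(t)$ under \eqref{rot}. Then $\hat A(t)$ is admissible for $t\le t_*$. We write
\[
B=\hat A_{01}=X+\ii Y .
\]

\emph{Step 4: the torsional harmonics are controlled by $B$.} Change only the positive numbers $\hat A_{i1}$, $i\ge1$, so as to restore the constraints $\|A_i\|=a_i$, and call the resulting longitudinal vector $A''$. By \eqref{Qi}, the changes are at most $C(\|A_0\|^2+B_0^2)$, and $(0,A'')$ is admissible. The quadratic part of \eqref{K} does not involve these entries. So the convexity of $D$ and Lemma \ref{l:geo}(i), applied at $(0,A'')$, give
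\[
\mathcal K_*\le\mathcal K(0,A'')\le\mathcal K(0,\hat A')+C\eps\mu(\|A_0\|^2+B_0^2).
\]
We combine this with \eqref{K0} and the second inequality in \eqref{coerc}, and absorb the term $C\eps\mu\|A_0^\sharp\|^2$. The result is
\begin{equation}\label{rest}
\|A_0^\sharp\|^2\le C\mu\big(|B|^2+B_0^2\big)\qquad(t\le t_*).
\end{equation}

\emph{Step 5: the Chetaev function.} By \eqref{res} and Lemma \ref{l:geo}(i), $\dot\varphi_i=h+O(\eps\mu)$ for $i\ge1$. Since $h_0+\sigma-Nh=\omega$, we obtain
\[
\dot B=-\ii\omega(t)B+\ii\beta_0\nabla_{01}D(\hat A),\qquad\omega(t)=\omega+O(\eps\mu)\in\R .
\]
By Lemma \ref{l:geo}(iii), \eqref{rest} and the choice of $\omega$,
\[
\frac d{dt}(XY)=\im(B\dot B)=\omega(t)(Y^2-X^2)+\beta_0\re\big(B\nabla_{01}D(\hat A)\big)\ge\omega|B|^2-C\eps\mu\big(|B|^2+B_0^2\big).
\]
Initially $2XY=B_0^2$. Whenever $2XY\ge B_0^2$ we have $|B|^2\ge2XY\ge B_0^2$, and hence, for small $\eps$,
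\[
\frac d{dt}(XY)\ge\frac\omega2|B|^2\ge\omega XY>0 .
\]
So the condition $2XY\ge B_0^2$ persists, and $|B|^2\ge2XY\ge B_0^2e^{\omega t}$ for $t\le t_*$. In particular $t_*\le2\omega^{-1}\log(2/\delta)$.
\end{proof}

\subsection{Proofs of Theorems \ref{unstable} and \ref{main}}
\begin{proof}[Proof of Theorem \ref{unstable}]
In case (A), take $\alpha_i=1/N$, with $N\ge6$ so large that $\pi a_*^2/(4N)<\mathcal E_0$. In case (B), take $N=6$ and weights such that
\[
\frac1{1+\varrho}<\alpha_N<\frac{a}{a_*(1+\varrho)} .
\]
Choose $\lambda$ by Lemma \ref{l:arith} and a small $\eps$. Choose $\sigma$ and $\omega$ by Proposition \ref{p:inst}, and $\mathbf k(j)$ by Lemma \ref{l:arith}(ii). Put
\[
\gamma=\omega,\qquad\mathcal E_*=\frac{\pi\kappa^2}{12}\Big(\frac\eps{16}\Big)^2 .
\]
Given $\delta$, let $T=2\omega^{-1}\log(2/\delta)$. Fix $n$ so large that the constant in Proposition \ref{p:av} satisfies $\lambda_0C(\rho,T)/n<\delta\eps/32$, where $\rho$ is the bound on $\|A(t)\|$ in Proposition \ref{p:inst}. This is possible because neither $T$ nor $\rho$ depends on $n$. Take the solution $A(t)$ of Proposition \ref{p:inst} and the initial state $\zeta(0)=\tilde\zeta(0)$ given by \eqref{ansatz}.

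For large $j$ all the wave numbers of this state are at least $j$, and $\mathcal E^\vt(0)=\delta^2\mathcal E_*$. By \eqref{ground}, $\ncu{\zeta(0)}\le a_*+2\eps\le a$. In case (A),
\[
\mathcal E\le\frac{\pi(a_*+\eps)^2}{4N}+\mathcal E_*\le\mathcal E_0 .
\]
In case (B), define $W$ by $j^2W=A_{N1}=\alpha_Na_*+O(\eps)$. Then $j^2W\le a/(1+\varrho)$. The rest of the state has curvature norm $(1-\alpha_N)a_*+O(\eps)\le\varrho j^2W$. Its slope norm is at most $\varrho jW$, because its wave numbers are at least $j$. In all these inequalities the required smallness of $\eps$ is independent of $n$ and $\delta$.

By Proposition \ref{p:av}, for large $j$ and $t\le t_*$,
\[
|\zeta^\vt_{k_0}(t)|\ge|A_{01}(t)|-\frac{\delta\eps}{32}\ge\frac12|A_{01}(t)| .
\]
With Proposition \ref{p:inst}, this gives the two energy bounds in (i). It also gives $\|\vt(t_*)\|_*\ge c\eps/k_0$, while $\|\vt(0)\|_*\le C\delta\eps/k_0$. This proves (i).

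The initial states have bounded energy and slope norm $O(1/j)$. In Lemma \ref{l:lin} the moduli $|\zeta^0_k(t)|$ are constant. So, in the rigid model, $\mathcal E^\vt(t)\to\mathcal E^\vt(0)$ uniformly on $[0,T]$ as $j\to\infty$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $\varrho$-perturbation $\zeta$ of $\zeta^{j,W}$ satisfies $\nsl\zeta\le(1+\varrho)jW$ and $\ncu\zeta\le(1+\varrho)j^2W$. So Theorem \ref{stable}(i) gives (i), and Theorem \ref{stable}(ii) gives $\liminf_jj^2W_j\ge a_*/(1+\varrho)$ for every $T$.

Conversely, let $a>a_*$, and apply Theorem \ref{unstable}(B) with $\delta$ so small that $c/\delta\ge\Lambda$. For all $T\ge2\gamma^{-1}\log(2/\delta)$ we get $\limsup_jj^2W_j\le a/(1+\varrho)$. Since $a>a_*$ is arbitrary, (ii) follows.
\end{proof}

\section{Conclusions}\label{s:concl}
For high modes, the rigid model and the convexified model have different mechanisms of torsional instability. The first needs a slope that stays away from zero. The second needs only enough curvature to slacken the hangers, and this is available at arbitrarily small energy. The assumption of rigid hangers therefore overestimates the critical energy of the $j$-th mode by a factor that grows at least like $j^2$.

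In physical units, and for small $\varrho$, the asymptotic threshold is $a_*(L/\pi j)^2$. If $a_*$ is replaced by the second derivative of the design parabola, this becomes $8/(\pi j)^2$ times the sag of the cables.

The results have the following limits. They are asymptotic in $j$, and they concern the worst perturbation of a given size in an isolated bridge. They do not give the numerical thresholds of the 9th and 10th modes of the TNB. The torsional mode that we excite has wave number comparable to $j$, so it is not the second mode seen in that collapse, and it lies outside the truncation used in \cite{CFG}. The growth rates that we obtain near the threshold are small. Finally, irrationality of $\kappa$ is used only in Lemma \ref{l:arith}. We do not know whether Theorem \ref{main}(ii) holds for the countably many remaining values of $\kappa$.

\end{document}
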